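\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{myrule}{Rule}

\newcommand{\var}{\mathsf{var}}
\newcommand{\cla}{\mathsf{cla}}
\newcommand{\clash}{\mathsf{clash}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\bd}{\mathsf{depth}}
\newcommand{\net}{\mathsf{net}}
\newcommand{\Rank}{\text{\normalfont\scshape Rank}}
\newcommand{\URank}{\text{\normalfont\scshape URank}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}[1]{\langle #1\rangle}

\title{Backdoors to SAT of Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong backdoor set of a CNF formula is a set of variables all of whose assignments lead into a tractable base class. Gaspers and Szeider showed how to exploit such sets for acyclic formulas, and later for formulas of bounded treewidth.

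We solve the corresponding problem for bounded signed clique-width, which we measure by the equivalent parameter signed rank-width. We show that
\begin{enumerate}
\item if a formula has a strong backdoor set of size $k$ into signed rank-width $t$, then one of size $O(k^3t^3(k+t))$ into signed rank-width $(2k+1)t$ can be found in time $2^{\mathrm{poly}(k,t)}n^{O(1)}$, and
\item if a formula has backdoor depth $d$ into signed rank-width $t$, then a backdoor of depth $2^{O(d^3)}t^{O(d)}$ into signed rank-width $2^{O(d^2)}t$ can be found in time $f(d,t)\,n^{O(1)}$.
\end{enumerate}
Consequently SAT and \#SAT are fixed-parameter tractable in $k+t$, and even in $d+t$. These parameters are strictly more general than signed clique-width and than backdoor size into bounded treewidth. For unsigned clique-width, no approximation as in Result~1 exists unless $\mathrm{FPT}=\mathrm{W}[1]$.

The proofs use a weighted form of Gaspers and Szeider's analysis of variables that destroy an obstruction from the outside. In a dense formula, no small set of variables need meet every small backdoor set. We show that, for any weights on the variables, one can find either an approximate backdoor set or a set of small \emph{weight} that meets every small backdoor set.
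\end{abstract}

\section{Introduction}

Propositional satisfiability (SAT) and model counting (\#SAT) are intractable in general, but become easy when variables and clauses interact in a simple way. Three classes of increasing generality make this precise: formulas whose incidence graph is a forest, has bounded treewidth, or has bounded signed clique-width~\cite{FMR08,GHO13}. Only the last of these contains dense formulas, in which many long clauses share many variables.

Williams, Gomes, and Selman~\cite{WGS03} proposed backdoors as a way to extend a tractable \emph{base class} $\cC$ to formulas outside it. A set $B$ of variables is a \emph{strong $\cC$-backdoor set} of a formula $F$ if every truth assignment to $B$ reduces $F$ to a member of $\cC$. Once $B$ is known, it remains to solve $2^{|B|}$ easy instances. The difficulty is to find $B$. Exhaustive search for a set of size $k$ examines about $n^k$ candidates, and one would like a fixed-parameter tractable (FPT) algorithm instead.

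Such algorithms are known for the first two of the three classes. In this paper we give one for the third. We work with the class $\Rank_t$ of formulas of \emph{signed rank-width} at most $t$. Signed rank-width is at most twice the signed clique-width, and each of the two is bounded if the other is~\cite{GHO13,KR13}.

\subsection{Backdoor Sets}

Gaspers and Szeider gave FPT algorithms that find a strong backdoor set of size at most $2^k$ whenever one of size $k$ exists, for acyclic formulas~\cite{GS12} and for bounded treewidth~\cite{GS13}. Fomin \emph{et al.}~\cite{FLMRS15} obtained faster algorithms for SAT when clause lengths are bounded. Bilyk \emph{et al.}~\cite{BMSS26} recently determined the complexity of exact detection for these base classes. Dreier \emph{et al.}~\cite{DGGSW26} detect weak backdoor sets in certain dense formulas, again into bounded treewidth. Table~\ref{tab:known} lists the results on strong backdoor sets that are closest to ours; see~\cite{GS26} for a survey. To our knowledge, it has been open whether SAT is FPT in the size of a smallest strong backdoor set into bounded signed clique-width.

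\begin{table}[tb]
\centering
\begin{tabular}{ll}
\toprule
\emph{Base Class} & \emph{Strong Backdoor Set Detection}\\
\midrule
Horn, 2-CNF & FPT \cite{NRS04}\\
acyclic & FPT-approximable \cite{GS12}; FPT \cite{BMSS26}\\
treewidth at most $t$, for $t\ge2$ & FPT-approximable \cite{GS13}; W[1]-hard \cite{BMSS26}\\
bounded signed clique-width & FPT-approximable (Theorem~\ref{thm:size}, Corollary~\ref{cor:cmso})\\
bounded unsigned clique-width & not FPT-approximable unless FPT${}={}$W[1] (Theorem~\ref{thm:hard})\\
\bottomrule
\end{tabular}
\caption{Finding strong backdoor sets, parameterized by their size.}
\label{tab:known}
\end{table}

Our first main result answers this question. If $F$ has a strong $\Rank_t$-backdoor set of size $k$, we find a strong $\Rank_{(2k+1)t}$-backdoor set whose size is polynomial in $k$ and $t$ (Theorem~\ref{thm:size}). The larger width is harmless for solving the formula. At the cost of a larger set, the increase can be avoided for every hereditary base class of bounded signed clique-width that is definable in counting monadic second-order logic (Corollary~\ref{cor:cmso}).

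\subsection{Backdoor Depth}

After a variable has been assigned, a formula may fall apart, and its components can then use different backdoor variables. M\"ahlmann, Siebertz, and Vigny~\cite{MSV21} captured this with \emph{backdoor depth}. It is at most the size of a smallest strong backdoor set and can be arbitrarily smaller. They gave an FPT-approximation for the base class of formulas without variables. Dreier, Ordyniak, and Szeider~\cite{DOS24} extended it to Horn, dual Horn, and 2-CNF formulas.

In all these classes, a single clause witnesses that a formula is not a member. Witnesses for large rank-width can be arbitrarily large and dense. Our second main result is that backdoor depth into $\Rank_t$ is nevertheless FPT-approximable, again with a relaxed width (Theorem~\ref{thm:depth}).

\subsection{\#SAT and Other Parameters}\label{sec:example}

Both results give FPT algorithms for \#SAT. The following variant of an example from~\cite{GS12} shows that they reach new formulas. The \emph{grid formula} $\Gamma_L$ has a variable for each vertex of the $L\times L$ grid and a clause $y\vee y'$ for each edge $yy'$. Take a set $X$ of $L$ further variables. Add all of them positively to the horizontal clauses and negatively to the vertical clauses.

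The clique-width of this formula grows with $L$. So does its backdoor depth into Horn, 2-CNF, or any fixed treewidth, because setting variables to $0$ leaves all horizontal clauses adjacent to the rest of $X$. But assigning any one $x\in X$ leaves disjoint paths together with copies of a single further vertex. Hence $\{x\}$ is a strong $\Rank_2$-backdoor set.

\section{Preliminaries}

\paragraph{Parameterized Complexity}
An algorithm is FPT in a parameter $k$ if it runs in time $f(k)n^{O(1)}$ for a computable function $f$. All our algorithms are deterministic. When weights are part of the input, polynomial factors also account for their encoding length. Logarithms are binary.

\paragraph{Formulas}
A \emph{formula} $F$ consists of a set $\var(F)$ of variables and a family $\cla(F)$ of clauses over them. No clause contains a variable with both signs. We identify $F$ with its \emph{signed incidence graph} on $V(F)=\var(F)\cup\cla(F)$, which has a positive or negative edge for each positive or negative occurrence. The input formula has $n\ge2$ vertices.

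For $U\subseteq V(F)$ we write $F\ind U$ for the subformula induced by $U$, and $F-U$ for $F\ind{V(F)\setminus U}$. The set of truth assignments to $S\subseteq\var(F)$ is $2^S$. For $\tau\in2^S$, the formula $F[\tau]$ arises by deleting $S$ and all clauses that $\tau$ satisfies. Thus we keep unused variables and do not merge equal clauses. This convention does not affect rank-width, which is unchanged by adding isolated vertices or copies of vertices.

We write $\clash(U)$ for the set of variables that occur with both signs among the clauses in $U$. A \emph{clash set} is a set $\clash(\{c,c'\})$ for two clauses $c,c'$. We call $F\ind U$ a \emph{restriction} of $F$ if $\clash(U)\subseteq U$. Assigning variables, deleting clauses, and passing to a union of components all produce restrictions. A restriction of a restriction of $F$ is a restriction of $F$.

\paragraph{Backdoors}
A class $\cC$ is \emph{hereditary} if it is closed under induced subformulas and contains all formulas with at most one vertex. A set $B\subseteq\var(F)$ is a \emph{strong $\cC$-backdoor set} ($\cC$-BDS) of $F$ if $F[\tau]\in\cC$ for all $\tau\in2^B$. The \emph{backdoor depth} of $F$ is
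\[
\bd_\cC(F)=\begin{cases}
0&\text{if }F\in\cC,\\
1+\min_{x\in\var(F)}\max_{e\in\{0,1\}}\bd_\cC(F[x=e])&\text{if $F\notin\cC$ is connected},\\
\max\{\bd_\cC(J):J\text{ is a component of }F\}&\text{otherwise.}
\end{cases}
\]
It is at most the size of any $\cC$-BDS. A \emph{component $\cC$-backdoor tree} of $F$ is a tree of formulas with root $F$ and leaves in $\cC$, in which the children of an inner node $J$ are either $J[x=0]$ and $J[x=1]$, or the components of $J$. Its depth is the largest number of variables assigned on a path from the root.

Deleting a variable can increase backdoor size and depth. Restrictions cannot.

\begin{lemma}\label{lem:restrict}
Let $\cC$ be hereditary and let $F'=F\ind U$ be a restriction of $F$. If $B$ is a $\cC$-BDS of $F$, then $B\cap U$ is a $\cC$-BDS of $F'$. Moreover, $\bd_\cC(F')\le\bd_\cC(F)$.
\end{lemma}
\begin{proof}
Each variable outside $U$ has a value that satisfies no clause in $U$. Extend $\tau\in2^{B\cap U}$ by these values to $\tau'\in2^B$. Then $F'[\tau]$ is an induced subformula of $F[\tau']\in\cC$.

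For the depth we use induction on $|V(F)|$. We may assume that $F'$ is connected and $F\notin\cC$. If $F$ is disconnected, $F'$ is a restriction of a component. Otherwise let $x$ attain the minimum in the definition. If $x\notin U$, then $F'$ is a restriction of $F[x=e]$ for some $e$. If $x\in U$, then $F'[x=e]$ is a restriction of $F[x=e]$ for both $e$. In each case the induction hypothesis applies.
\end{proof}

\paragraph{Signed Rank-Width}
Let $V=V(F)$, and let $M^+$ and $M^-$ be the adjacency matrices over $\mathrm{GF}(2)$ of the positive and the negative edges. The \emph{cut-rank} of $X\subseteq V$ is
\[
\rho_F(X)=\operatorname{rank}M^+[X,V\setminus X]+\operatorname{rank}M^-[X,V\setminus X].
\]
A \emph{decomposition} of $F$ is a tree of maximum degree three whose leaves are the elements of $V$. Each edge of the tree splits $V$ into two sides, and the \emph{width} is the largest cut-rank of a side. The \emph{signed rank-width} $\rw(F)$ is the least width of a decomposition~\cite{GHO13}; it is $0$ if $|V|\le1$. The class $\Rank_t=\{F:\rw(F)\le t\}$ is hereditary. We assume $t\ge1$ and write $\bd_t$ for $\bd_{\Rank_t}$.

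The function $\rho=\rho_F$ is symmetric and submodular, and $\rho(\{v\})\le2$. In particular, $\rho(X\cup Y)$ and $\rho(X\setminus Y)$ are at most $\rho(X)+\rho(Y)$. Splitting the columns into those inside and outside $Z$ gives
\begin{equation}\label{eq:cut}
\rho_F(X)\le\rho_{F\ind Z}(X)+\rho_F(Z)\qquad\text{for }X\subseteq Z\subseteq V.
\end{equation}
Join optimal decompositions of $F\ind Z$ and $F-Z$ by an edge, after subdividing an edge of each where there is one. By \eqref{eq:cut},
\begin{equation}\label{eq:glue}
\rw(F)\le\max\{\rw(F\ind Z),\rw(F-Z)\}+\rho_F(Z).
\end{equation}
So adding a vertex increases $\rw$ by at most $2$, and $\rw(F)$ is the maximum over the components of $F$.

For $X\subseteq V$, choose a row basis of $M^+[X,V\setminus X]$ and one of $M^-[X,V\setminus X]$. The vertices that index these rows form the set $\rep(X)\subseteq X$ of \emph{representatives}. We have $|\rep(X)|\le\rho(X)$.

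\begin{observation}\label{obs:rep}
(i) If a literal whose variable is outside $X$ occurs in a clause in $X$, then it occurs in a clause in $\rep(X)$. (ii) Deleting $X\setminus\rep(X)$ does not change the cut-rank of any $Z\subseteq V\setminus X$.
\end{observation}

\noindent
For (i), a column that vanishes on a row basis vanishes on all rows. For (ii), the rows deleted from $M^\pm[V\setminus Z,Z]$ are spanned by rows that remain.

The next lemma uses the familiar closure under lowest common ancestors; see, e.g.,~\cite{FLMS12}.

\begin{lemma}\label{lem:chop}
Given a decomposition of $F$ of width at most $r$, nonnegative weights $\lambda$ on $V$, and $\gamma>0$, one can partition $V$ in polynomial time into at most $\max\{1,4\lambda(V)/\gamma\}$ sets of cut-rank at most $2r$, each of which is a singleton or has weight less than $\gamma$.
\end{lemma}
\begin{proof}
Assume $|V|\ge2$ and root the tree at a new node that subdivides an edge. Let $V_u$ be the set of leaves in the subtree of $u$; then $\rho(V_u)\le r$. Going upwards, mark $u$ if the leaves in $V_u$ that are not in the subtree of an already marked node have weight at least $\gamma$. This marks $a\le\lambda(V)/\gamma$ nodes. If $a=0$, output $\{V\}$.

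Otherwise add all lowest common ancestors of marked nodes, to obtain a set $W$ of at most $2a-1$ nodes. Each leaf in $W$ is a part. For each component of the tree minus $W$, the elements of $V$ in it, if any, form a part. The top node $u$ of such a component is the root or a child of a node in $W$, so there are at most $2|W|+1\le4a$ parts. By closure, at most one node $u'\in W$ has its parent in the component. Hence the part is $V_u$ or $V_u\setminus V_{u'}$ and has cut-rank at most $2r$. Its weight is less than $\gamma$ because $u$ was not marked.
\end{proof}

\section{Background and Methods}

We rely on two algorithms. The first is stated in \cite{KO26} for all connectivity functions, and we apply it to $\rho_F$. An earlier FPT algorithm for this task is described in~\cite{GHO13}.

\begin{theorem}[\cite{KO26}]\label{thm:KO}
Given $F$ and $w$, one can find a decomposition of width at most $w$, or conclude that $\rw(F)>w$, in time $2^{O(w^2)}n^{O(1)}$.
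\end{theorem}

\begin{theorem}[\cite{GHO13}]\label{thm:GHO}
Given $F$ and a decomposition of width $w$, one can count the satisfying assignments of $F$ in time $2^{O(w^2)}n^{O(1)}$.
\end{theorem}

Call $U\subseteq V(F)$ an \emph{obstruction} if $\rw(F\ind U)>t$. In the terminology of Gaspers and Szeider~\cite{GS12}, a variable in $U$ kills $U$ \emph{internally}, and a variable in $\clash(U)\setminus U$ kills it \emph{externally}. Every BDS contains a killer of every obstruction. Their key idea, with cycles as obstructions, is that the external killers of many disjoint obstructions are either few, or so numerous that they form new obstructions themselves. This gives a bounded set of variables that meets every small BDS, and one branches on it.

In our setting such a set need not exist. In the example of Section~\ref{sec:example}, it would have to contain all of $X$. We therefore weigh the killers instead of counting them. A \emph{weighting} $\mu$ gives the variables nonnegative rational weights of total at most $1$, and gives the clauses weight $0$. For a given weighting we take three steps.

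First, we assign a small set $S$ of variables, after which any two remaining clauses clash only on a set of small weight. If all reduced formulas have small rank-width, then $S$ is the desired backdoor set.

Second, we take a reduced formula of large rank-width and drop clauses until its rank-width is only just too large. It then has a decomposition, along which we cut it into disjoint pieces of small weight and bounded cut-rank. By Observation~\ref{obs:rep}, the external killers of a piece come from few clash sets, so they have small weight too.

Third, either some piece forms an obstruction together with representatives of the rest, or the formula splits further into a bounded number of \emph{cells}. A cell of a formula $H$ is a set $Z\subseteq V(H)$ with
\[
\rho_H(Z)\le2t\qquad\text{and}\qquad\rw(H\ind Z)\le t.
\]
Cells play the role of the protrusions in~\cite{FLMRS15}. A small BDS must contain a variable that occurs with both signs outside its own cell, and these variables have small total weight.

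In both cases we get a set of small weight that meets every small BDS. We double its weight and repeat, as in the reweighting method of Clarkson~\cite{Cla95} and of Br\"onnimann and Goodrich~\cite{BG95}.

For backdoor depth we nest this procedure $d$ times. As with the obstruction trees of~\cite{MSV21,DOS24}, obstructions found at one level are joined by connected sets to form an obstruction for the next level. The connecting sets also need killers of small weight. Here the idea of~\cite{GS12} enters a second time: connected sets with heavy neighborhoods have common neighbors, and these provide new connections.

\section{Strong Backdoor Sets}\label{sec:size}

We first show that the signs are needed. Let $\URank_t$ consist of the formulas whose incidence graph has ordinary rank-width at most $t$, with signs ignored. For fixed $t$, \#SAT can be solved in polynomial time on this class~\cite{SS13}.

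\begin{theorem}\label{thm:hard}
Let $g$ be a computable function. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm that is FPT in $k$ distinguishes formulas with a $\URank_2$-BDS of size at most $k$ from formulas with no $\URank_{g(k)}$-BDS of size at most $g(k)$.
\end{theorem}
\begin{proof}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, no FPT algorithm distinguishes families $A_1,\dots,A_q\subseteq X$ that have a hitting set of size at most $k$ from those that have none of size at most $g(k)$. This is the result of~\cite{KLM19} on dominating sets, applied to closed neighborhoods.

Let $L=2g(k)+2$. For each $j$ take a copy of $\Gamma_L$ on new variables. Add every $x\in X$ positively to its horizontal clauses. To its vertical clauses add $\neg x$ for $x\in A_j$, and $x$ for $x\in X\setminus A_j$.

An assignment to a hitting set removes all horizontal or all vertical clauses from each copy. What remains is a forest, together with variables that are adjacent to all clauses. It has rank-width at most $2$.

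Conversely, let $B$ have size at most $g(k)$ and miss $A_j$. Setting all of $B$ to $0$ satisfies no clause of the $j$th copy. The incidence graph of $\Gamma_L$ has the $L\times L$ grid as a vertex-minor, so its rank-width is at least $L-1$~\cite{Jel10,Oum05}. Deleting at most $g(k)$ vertices leaves rank-width greater than $g(k)$.
\end{proof}

From now on all widths are signed. A formula is \emph{$\delta$-fine} for $\mu$ if every variable and every clash set has weight at most $\delta$. In a $\delta$-fine formula,
\begin{equation}\label{eq:fine}
\mu(\clash(U))\le|U|^2\delta\qquad\text{for every vertex set }U.
\end{equation}
Adapting a notion of Haussler and Welzl~\cite{HW87}, we call $S\subseteq\var(F)$ a \emph{$\delta$-net} if it contains every variable, and meets every clash set, of weight greater than $\delta$. Two clauses that survive an assignment to $S$ cannot clash on a variable of $S$. So if $S$ is a $\delta$-net, then $F[\tau]$ is $\delta$-fine for every $\tau\in2^S$. Let
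\[
\net(d,\delta):=\frac9\delta\Bigl(5d+2t+5+\log\frac1\delta\Bigr).
\]

\begin{lemma}\label{lem:net}
Given $F$, $d$, $t$, a weighting $\mu$, and $0<\delta\le1/2$, one can find a $\delta$-net of size at most $\net(d,\delta)$, or conclude that $\bd_t(F)>d$, in time $(1/\delta)^{O(\net(d,\delta))}n^{O(1)}$.
\end{lemma}
\begin{proof}
Assume $\bd_t(F)\le d$. Then $\cla(F)$ can be covered by $2^d$ sets, each of which induces with $\var(F)$ a formula of rank-width at most $t+2d$. We call these formulas \emph{blocks}. Their existence follows by induction along the definition of depth. For a disconnected formula, unite the $j$th blocks of its components, for each $j$. For a branching on $x$, every clause survives in $F[x=0]$ or in $F[x=1]$. Take the $2^{d-1}$ blocks of each and put $x$ back, which adds at most $2$ to the width.

Let $N=2^{5d+2t+5}/\delta$ and $h=\lceil(8/\delta)\log N\rceil$. We claim:
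\begin{quote}
$(*)$ For every weighting $\lambda$, some set of at most $h$ variables of positive $\lambda$-weight meets all clash sets of $\lambda$-weight at least $\delta/2$.
\end{quote}
Apply Lemma~\ref{lem:chop} to each block with $\gamma=\delta/8$. This gives at most $32/\delta$ parts, each of cut-rank at most $2t+4d$ in the block. For each clause $c$ fix a block that contains it. The \emph{core} of $c$ is the set of its literals whose variables lie outside the part of $c$. The variables lost in this way have weight less than $\delta/8$. A core is determined by one row from each of the two matrices of the cut, so each part gives at most $2^{2t+4d}$ distinct cores. In total there are at most $N$ cores.

If two clauses clash on a set of weight at least $\delta/2$, their cores clash on a subset of weight at least $\delta/4$. There are at most $N^2$ such subsets. By averaging, for any family of them, some variable of positive weight lies in at least a $\delta/4$ fraction. Since $N^2(1-\delta/4)^h<1$, greedy selection proves $(*)$.

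The algorithm does not know the blocks, so it first reduces the number of candidate variables. Let $\mathcal K$ be the family of the at most $n^2$ clash sets of $\mu$-weight greater than $\delta$. If $\mathcal K\ne\emptyset$, build a sequence of $L=\lceil(10/\delta)\log n\rceil$ variables, with repetitions allowed, as follows. A set in $\mathcal K$ that contains $a$ of the terms chosen so far has penalty $2^{-a}$. By averaging over $\mu$, some variable lies in sets that carry at least a $\delta$ fraction of the total penalty. Append this variable. The total penalty is multiplied by at most $1-\delta/2$. In the end, every set in $\mathcal K$ contains at least
\[
(\delta L/2)\log e-2\log n\ge\delta L/2
\]
terms. Apply $(*)$ to the relative frequencies of the variables in the sequence. It shows that at most $h$ of these variables suffice to meet all sets in $\mathcal K$.

We try all such choices. Their number is at most
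\[
\sum_{i\le h}\binom Li\le(15/\delta)^h(1+\delta/15)^L=(15/\delta)^h\cdot O(n).
\]
If none works, then $\bd_t(F)>d$. Otherwise we add the variables of weight greater than $\delta$ and obtain a $\delta$-net of size at most $h+1/\delta\le\net(d,\delta)$.
\end{proof}

The next lemma carries out the second and third steps of our outline.

\begin{lemma}\label{lem:dich}
Let $w\ge t$, $r=2w+4$, and $0<\delta\le\gamma\le1$. Let $J$ be $\delta$-fine for $\mu$, with $\rw(J)>w$. In time $2^{O(w^2)}n^{O(1)}$ one can find a formula $H$ with $\rw(H)>w$, obtained from $J$ by deleting clauses, and either
\begin{enumerate}
\item[(a)] an obstruction $U\subseteq V(H)$ with $\rho_H(U)\le3r$ and $\mu(U)\le\gamma+r\delta$, or
\item[(b)] a partition of $V(H)$ into at most $16r/\gamma$ cells of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the variables of $J$ and add clauses one at a time until the rank-width exceeds $w$. The result $H$ has $\rw(H)\le w+2$. By Theorem~\ref{thm:KO} and Lemma~\ref{lem:chop}, we can partition $V(H)$ into at most $4/\gamma$ sets $Y$ with $\rho_H(Y)\le r$ and $\mu(Y)\le\gamma$.

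For each $Y$ let $Q_Y=\rep(V(H)\setminus Y)$ and $U_Y=Y\cup Q_Y$. As $|Q_Y|\le r$, we have $\rho_H(U_Y)\le3r$ and $\mu(U_Y)\le\gamma+r\delta$. If some $U_Y$ is an obstruction, we have (a).

Otherwise each $H\ind{U_Y}$ has a decomposition of width at most $t$. Apply Lemma~\ref{lem:chop} to it with weight $1$ on the vertices of $Q_Y$, weight $0$ on $Y$, and threshold $1$. There are at most $4r$ parts. Those that meet $Q_Y$ are singletons, so the others partition $Y$. Each of these has cut-rank at most $2t$ in $H\ind{U_Y}$, and hence also in $H$ by Observation~\ref{obs:rep}(ii). Each induces a subformula of $H\ind{U_Y}$, so it is a cell. This gives (b).
\end{proof}

For the rest of this section, let $k\ge1$ and
\[
w:=(2k+1)t,\qquad r:=2w+4\le10kt,\qquad\gamma:=\frac1{4k},\qquad\delta:=\frac1{5120\,k^3t^3}.
\]
Let $J$ be a restriction of $F$ that is $\delta$-fine for $\mu$ and has $\rw(J)>w$. We apply Lemma~\ref{lem:dich} and define a set $K$ of variables by one of two rules. Representatives and clashes refer to $H$.

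\begin{myrule}[Light Obstruction]\label{rule:obs}
In case (a), set $K:=(U\cap\var(H))\cup\clash(\rep(U))$.
\end{myrule}

\begin{myrule}[Few Cells]\label{rule:cells}
In case (b), let $K$ be the union of $\clash(\rep(V(H)\setminus Z))$ over all cells $Z$ of the partition.
\end{myrule}

\begin{lemma}\label{lem:sound}
Rules~\ref{rule:obs} and~\ref{rule:cells} give a set $K$ with $\mu(K)\le1/(2k)$ that meets every $\Rank_t$-BDS of $F$ of size at most $k$.
\end{lemma}
\begin{proof}
By \eqref{eq:fine}, Rule~\ref{rule:obs} gives $\mu(K)\le\gamma+r\delta+9r^2\delta\le1/(2k)$. Rule~\ref{rule:cells} gives $\mu(K)\le64kr\cdot4t^2\delta\le1/(2k)$.

Suppose $K$ misses a $\Rank_t$-BDS of $F$ of size at most $k$. By Lemma~\ref{lem:restrict}, it also misses such a BDS $B$ of $H$.

Under Rule~\ref{rule:obs}, no variable of $B$ lies in $U$. By Observation~\ref{obs:rep}(i), each has a value that satisfies no clause in $U$. The obstruction survives this assignment, a contradiction.

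Under Rule~\ref{rule:cells}, the same observation gives each $b\in B$ a value that satisfies no clause outside the cell of $b$. Let $D$ be the union of the at most $k$ cells that meet $B$. All of $H-D$ survives this assignment, so $\rw(H-D)\le t$. We put the cells back one at a time. By \eqref{eq:glue}, $\rw(H)\le t+2tk=w$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:size}
Given a formula $F$ and integers $k,t\ge1$, one can either conclude that $F$ has no $\Rank_t$-BDS of size at most $k$, or find a $\Rank_{(2k+1)t}$-BDS of size $O(k^3t^3(k+t))$ and count the satisfying assignments of $F$. The running time is $2^{O(k^3t^3(k+t)\log(k+t))}n^{O(1)}$.
\end{theorem}
\begin{proof}
We may assume that $F$ has a variable. Give every variable mass $1$ and repeat the following round. Let $\mu$ be the masses, scaled to total $1$. Apply Lemma~\ref{lem:net} with $d=k$ to get a $\delta$-net $S$. If this fails, there is no BDS of size at most $k$. If $\rw(F[\tau])\le w$ for all $\tau\in2^S$, output $S$, and add up the model counts of the formulas $F[\tau]$ using Theorems~\ref{thm:KO} and~\ref{thm:GHO}. Otherwise take $J=F[\tau]$ with $\rw(J)>w$, compute $K$ by the rules, and double the mass of every variable in $K$.

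Suppose $B$ is a $\Rank_t$-BDS of size at most $k$, and $q\ge1$ rounds have ended with a doubling. By Lemma~\ref{lem:sound}, some variable of $B$ has mass at least $2^{q/k}$, while the total mass is at most
\[
n\bigl(1+1/(2k)\bigr)^q<n\,2^{3q/(4k)}.
\]
So $q<4k\log n$, and we may reject after $\lceil4k\log n\rceil$ doublings. The bounds on size and time follow from $\net(k,\delta)=O(k^3t^3(k+t))$.
\end{proof}

\section{Backdoor Depth}\label{sec:depth}

In a formula of small backdoor depth, different obstructions may be killed by unrelated variables. So no single small set forces the reweighting to stop. If it runs for long, however, it yields many obstructions, and every variable threatens only a small fraction of them. We connect these into a certificate for larger depth.

Fix $d,t\ge1$. For $0\le i\le d$ let
\[
\alpha:=3^{-d}/2,\qquad\varepsilon_i:=(\alpha/32)^{d-i},\qquad\eta_i:=\varepsilon_i/8.
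\]
For the lowest level let
\[
\alpha_0:=\alpha\eta_1,\quad w:=1+\Bigl\lceil\frac{30td}{\alpha_0}\Bigr\rceil,\quad r:=2w+4,\quad m:=\frac{64rt}{\varepsilon_0}+2d,\quad\delta_0:=\frac{\varepsilon_0}{4m^2}.
\]
For $1\le i\le d$ let
\[
\alpha_i:=3^i\alpha,\qquad s_i:=\lceil\net(d,\delta_{i-1})\rceil,\qquad\delta_i:=\eta_i/s_i.
\]
Since $s_i\ge1/\delta_{i-1}$, we have $\delta_i\le\eta_i\delta_0<\eta_i/m^2$ for $i\ge1$.

Let $K\subseteq\var(J)$ and $R\subseteq\cla(J)$. A partial assignment $\beta$ \emph{respects} $(K,R)$ if it assigns no variable of $K$ and satisfies no clause of $R$. A \emph{guard} in $J$ is a triple $(v,K,R)$ with $\clash(R)\subseteq K$ and an \emph{anchor} $v\in V(J)$. We say that $\beta$ \emph{$i$-defeats} the guard if it respects $(K,R)$ and yet $v$ does not lie in a component $C$ of $J[\beta]$ with $\bd_t(C)>i$. This includes the case that $\beta$ deletes $v$.

An \emph{$i$-witness} for $(J,\mu)$ is an explicitly listed probability distribution on guards in $J$ such that
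\begin{enumerate}
\item[(W1)] every guard has $\mu(K)\le\varepsilon_i$ and $|R|\le m-2(d-i)$;
\item[(W2)] every assignment to at most $d-i$ variables $i$-defeats a random guard with probability at most $\alpha_i$;
\item[(W3)] if $i\ge1$, all guards have the same anchor.
\end{enumerate}
The empty assignment respects every pair, and $\alpha_d=1/2$. So a $d$-witness proves that $\bd_t(J)>d$.

To construct $0$-witnesses, we need anchors that are hard to cut off. A set $A\subseteq V(H)$ is \emph{well-linked} if $\rho_H(X)\ge\min\{|A\cap X|,|A\setminus X|\}$ for all $X\subseteq V(H)$. The next lemma is an argument of Oum and Seymour~\cite{OS06}, adapted to two signs.

\begin{lemma}\label{lem:linked}
If $\rw(H)>w$, one can find a well-linked set of size at least $(w-1)/2$ in time $2^wn^{O(1)}$.
\end{lemma}
\begin{proof}
Starting from $V=V(H)$, we repeatedly try to split a set $Y$ with $|Y|\ge2$ and $\rho(Y)\le w$ into two nonempty sets of cut-rank at most $w$. This cannot go on until only singletons remain, since it would give a decomposition of width at most $w$.

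If $\rho(Y)\le w-2$, split off any vertex. Otherwise one of the matrices $M^\pm[Y,V\setminus Y]$ has rank at least $(w-1)/2$. Let $A$ index a column basis of it, so that $|A|\le w$. We test whether $A$ is well-linked by one submodular minimization~\cite{IFF01} for each possible value of $A\cap X$. If it is, we output $A$.

If not, we get $X$ with $\rho(X)<\min\{|A\cap X|,|A\setminus X|\}$. The columns in $A\setminus X$ are independent, so $\rho(Y\cup X)\ge|A\setminus X|>\rho(X)$. Submodularity gives $\rho(Y\cap X)<\rho(Y)$. By symmetry, $\rho(Y\setminus X)<\rho(Y)$. Neither set equals $Y$, so they form the required split.
\end{proof}

\begin{lemma}\label{lem:base}
If $J$ is $\delta_0$-fine for $\mu$ and $\rw(J)>w$, one can find a $0$-witness for $(J,\mu)$ in time $2^{O(w^2)}n^{O(1)}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:dich} with $\gamma=\varepsilon_0/2$ and $\delta=\delta_0$. Representatives refer to $H$.

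In case (a) we use a single guard. Let $R$ consist of the clauses in $\rep(U)$, and let $K=(U\cap\var(J))\cup\clash(R)$. Choose $v$ in a component of $H\ind U$ of rank-width greater than $t$. Then $|R|\le3r\le m-2d$ and $\mu(K)\le\varepsilon_0/2+r\delta_0+m^2\delta_0\le\varepsilon_0$. By Observation~\ref{obs:rep}(i), an assignment that respects $(K,R)$ deletes no vertex of $U$. So the guard is never $0$-defeated.

In case (b), let $R$ consist of the clauses in the sets $\rep(V(H)\setminus Z)$, over all cells $Z$ of the partition, and let $K=\clash(R)$. Then $|R|\le2t\cdot32r/\varepsilon_0=m-2d$ and $\mu(K)\le m^2\delta_0\le\varepsilon_0$. Take a well-linked set $A$ of $H$ from Lemma~\ref{lem:linked}, and choose the anchor uniformly from $A$.

Let $\beta$ respect $(K,R)$ and assign at most $d$ variables. Let $D$ be the union of the cells that contain these variables. By Observation~\ref{obs:rep}(i), $H-D$ is an induced subformula of $J[\beta]$. Let $X$ consist of $D$ and all components of $H-D$ of rank-width at most $t$. The guard can be $0$-defeated only if its anchor lies in $X$.

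Every edge of $H$ that leaves $X$ starts in $D$, so $\rho_H(X)\le\rho_H(D)\le2td$. By \eqref{eq:glue}, $\rw(H\ind X)\le t+2td$. Suppose $a=|A\cap X|\ge2$. Some edge of an optimal decomposition of $H\ind X$ has at least $a/3$ elements of $A$ on each side. For a side $X'$, well-linkedness and \eqref{eq:cut} give
\[
a/3\le\rho_H(X')\le t+4td\le5td.
\]
Thus the anchor lies in $X$ with probability at most $15td/|A|\le\alpha_0$.
\end{proof}

Next we construct the connections between anchors.

\begin{lemma}\label{lem:connect}
Let $J$ be connected, let $0<\eta\le1$, and let $\mu$ be a weighting in which every variable has weight less than $\eta$. In polynomial time one can find at most $1/\eta$ vertices, called \emph{centers}, and for each $v\in V(J)$ a center $z(v)$ and a pair $(K_v,R_v)$ such that
\begin{enumerate}
\item[(i)] $\mu(K_v)\le3\eta$ and $|R_v|\le2$, and
\item[(ii)] if $\beta$ respects $(K_v,R_v)$, then $v$ and $z(v)$ lie in one component of $J[\beta]$.
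\end{enumerate}
\end{lemma}
\begin{proof}
If $\mu(\var(J))<\eta$, take any single center and put $K_v=\var(J)$ and $R_v=\emptyset$.

Otherwise, for a vertex set $U$ let $T(U)$ be the set of variables that lie in $U$ or occur in a clause in $U$. Grow a connected set $U_v$ from $\{v\}$, one vertex at a time, and stop as soon as $\mu(T(U_v))\ge\eta$. A single variable is too light to stop the process, and adding a variable adjacent to $U$ does not change $T(U)$. So the last vertex of $U_v$ is a clause $c_v$, and $\mu(T(U_v\setminus\{c_v\}))<\eta$.

As centers take a maximal set of vertices $z$ whose sets $T(U_z)$ are pairwise disjoint. There are at most $1/\eta$ of them. For each $v$ there are a center $z=z(v)$ and a variable $y\in T(U_v)\cap T(U_z)$. Put
\[
K_v=T(U_v\setminus\{c_v\})\cup T(U_z\setminus\{c_z\})\cup\{y\},\qquad R_v=\{c_v,c_z\}.
\]
An assignment that respects this pair deletes no vertex of the connected set $U_v\cup U_z\cup\{y\}$.
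\end{proof}

\begin{lemma}\label{lem:step}
There is an algorithm, FPT in $d+t$, that takes $i\in\{0,\dots,d\}$, a weighting $\mu$, and a connected formula $J$ that is $\delta_i$-fine for $\mu$, and returns one of the following:
\begin{enumerate}
\item a component $\Rank_w$-backdoor tree of $J$ of depth at most $s_1+\dots+s_i$,
\item an $i$-witness for $(J,\mu)$, or
\item the correct conclusion that $\bd_t(J)>d$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\rw(J)\le w$, return the tree with one node. Otherwise, for $i=0$ use Lemma~\ref{lem:base}. Now let $i\ge1$.

\emph{Reweighting.} Give every variable of $J$ mass $1$, and run $q=\lceil(\log n)/\varepsilon_{i-1}\rceil$ rounds. In round $j$, let $\nu_j$ be the masses scaled to total $1$, and let $\mu_j=(\mu+\nu_j)/2$. Use Lemma~\ref{lem:net} to find a $\delta_{i-1}$-net $S_j$ of $J$ for $\mu_j$, with $|S_j|\le s_i$. For every $\tau\in2^{S_j}$, recurse on every component of $J[\tau]$ with level $i-1$ and weighting $\mu_j$.

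If Lemma~\ref{lem:net} or a recursive call reports depth greater than $d$, we report the same, which is correct by Lemma~\ref{lem:restrict}. If all calls return trees, we attach them below a complete branching on $S_j$ and return the result. Otherwise we have an assignment $\tau_j$, a component $J_j$ of $J[\tau_j]$, and an $(i-1)$-witness $\cD_j$ for $(J_j,\mu_j)$. Each of its guards $(v,K,R)$ satisfies
\[
\mu(K)\le2\varepsilon_{i-1}\qquad\text{and}\qquad\nu_j(K)\le2\varepsilon_{i-1}.
\]
Let $p_j(x)$ be the probability under $\cD_j$ that $x\in K$. Multiply the mass of each variable $x$ by $1+p_j(x)$.

Suppose all $q$ rounds are completed. Each multiplies the total mass by at most $1+2\varepsilon_{i-1}$. Since $2^p\le1+p$ for $p\in[0,1]$, every variable $x$ satisfies
\begin{equation}\label{eq:spread}
\sum_{j=1}^q p_j(x)\le\log n+3\varepsilon_{i-1}q\le4\varepsilon_{i-1}q.
\end{equation}

\emph{The witness.} Apply Lemma~\ref{lem:connect} to $J$ and $\mu$ with $\eta=\eta_i$. Choose $j$ uniformly at random and then $(v,K,R)$ from $\cD_j$. For some center $z$, the event $z(v)=z$ has probability at least $\eta_i$. We condition on this event and output the distribution of the guard $(z,K',R')$, where
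\[
R'=R\cup R_v,\qquad K'=K\cup S_j\cup K_v\cup\clash(R').
\]
Here the clashes are taken in $J$. Property (W3) and the bound on $|R'|$ are immediate. As $J$ is $\delta_i$-fine for $\mu$,
\[
\mu(K')\le2\varepsilon_{i-1}+s_i\delta_i+3\eta_i+m^2\delta_i\le6\eta_i\le\varepsilon_i,
\]
so (W1) holds.

\emph{Property (W2).} Fix an assignment $\beta$ to at most $d-i$ variables. Whenever $\beta$ respects $(K',R')$, the vertices $v$ and $z$ lie in one component of $J[\beta]$. So we may assume that $z$ lies in a component $C$ of $J[\beta]$ with $\bd_t(C)\le i$, since otherwise no guard is $i$-defeated.

Suppose first that $C\notin\Rank_t$. Then $C$ has a variable $x$ with $\bd_t(C[x=e])\le i-1$ for $e=0,1$. Let $\beta_e$ extend $\beta$ by $x=e$, and let $\beta_{e,j}$ be the part of $\beta_e$ on $\var(J_j)$. Let $E_e$ be the event that $\beta_{e,j}$ $(i-1)$-defeats $(v,K,R)$ in $J_j$. We claim that if $\beta$ respects $(K',R')$ and $x\notin K$, then $E_0$ or $E_1$ occurs.

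Choose $e$ as follows. If $x\in S_j$, let $e=\tau_j(x)$. If $x\in\var(J_j)$, let $e$ be a value that satisfies no clause of $R$; it exists because $K$ contains the clashes of $R$ in $J_j$. Otherwise let $e=0$. In all cases $\beta_{e,j}$ respects $(K,R)$. Since $\beta$ assigns no variable of $S_j$, the assignments $\beta_e$ and $\tau_j$ are consistent. Hence $J_j[\beta_{e,j}]$ is a union of components of $J[\beta_e\cup\tau_j]$, and so a restriction of $J[\beta_e]$. If $v$ survives in it, then its component is a restriction of $C[x=e]$, because $v$ lies in $C$. By Lemma~\ref{lem:restrict}, this component has depth at most $i-1$. This proves the claim.

It remains to bound three conditional probabilities. By \eqref{eq:spread},
\[
\Pr[x\in K]\le4\varepsilon_{i-1}/\eta_i=\alpha\le\alpha_i/3.
\]
The assignment $\beta_{e,j}$ depends only on $e$ and $j$, and it assigns at most $d-(i-1)$ variables. So (W2) for $\cD_j$ applies to it. If $i=1$, this gives $\Pr[E_e]\le\alpha_0/\eta_1=\alpha_1/3$. If $i\ge2$, then by (W3) the conditioning depends only on $j$, and $\Pr[E_e]\le\alpha_{i-1}=\alpha_i/3$. The three probabilities add up to at most $\alpha_i$.

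If $C\in\Rank_t$, the same argument applies with $\beta_0=\beta_1=\beta$, with $C$ in place of $C[x=e]$, and without the event $x\in K$.

\emph{Running time.} The components of a formula are disjoint. So the formulas passed down by a call at level $i$ have at most $q2^{s_i}|V(J)|$ vertices in total. A $0$-witness has at most $w$ guards, and each level multiplies the number of guards by at most $q$. Hence the number of calls, the sizes of the witnesses, and the encoding lengths of the new weights are at most $f(d,t)(\log n)^{O(d)}n^{O(1)}$ for a computable $f$. This is an FPT bound, since $(\log n)^{O(d)}\le(d+1)^{O(d)}n$.
\end{proof}

\begin{theorem}\label{thm:depth}
There is an algorithm, FPT in $d+t$, that takes a formula $F$ and integers $d,t\ge1$, and either concludes that $\bd_t(F)>d$, or finds a component $\Rank_w$-backdoor tree of $F$ of depth $2^{O(d^3)}t^{O(d)}$, where $w=2^{O(d^2)}t$. In the latter case it also counts the satisfying assignments of $F$.
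\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:step} to each component of $F$, with $i=d$ and $\mu=0$. The second and third outcomes both imply $\bd_t(F)>d$. Otherwise we obtain a tree of depth at most $s=s_1+\dots+s_d$.

We have $1/\varepsilon_0=2^{O(d^2)}$, which gives the bound on $w$. The numbers $\ell_i=\log(1/\delta_i)$ satisfy $\ell_0=O(d^2+\log t)$ and $\ell_i\le\ell_{i-1}+O(d^2+\log t+\log\ell_{i-1})$. Thus $\ell_d=O(d^3+d\log t)$, and $s\le d/\delta_d=2^{O(d^3)}t^{O(d)}$.

The formulas at the leaves have at most $2^sn$ vertices in total. We count their models by Theorems~\ref{thm:KO} and~\ref{thm:GHO}. Then we add the counts at branchings on a variable and multiply them at splits into components.
\end{proof}

Finally, the increase in width can be avoided for base classes that are definable in counting monadic second-order logic (CMSO). Here sentences speak about the signed incidence graph and quantify over vertices and vertex sets. We use the fact that CMSO model checking on labeled graphs is FPT in the length of the sentence and the clique-width~\cite{CMR00,CE12}.

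\begin{corollary}\label{cor:cmso}
Fix a hereditary, CMSO-definable class $\cC$ of bounded signed clique-width. There is an algorithm, FPT in $k$, that finds a $\cC$-BDS of size $2^{O(k^4)}$ or concludes that none of size at most $k$ exists. There is also an algorithm, FPT in $d$, that finds a component $\cC$-backdoor tree of depth $2^{O(d^3)}$ or concludes that $\bd_\cC(F)>d$.
\end{corollary}
\begin{proof}
Choose $t$ with $\cC\subseteq\Rank_t$. Suppose $F$ has a $\cC$-BDS of size at most $k$. Then Theorem~\ref{thm:size} returns a set $S$ of size $O(k^4)$. Each $F[\tau]$ with $\tau\in2^S$ has rank-width $O(k)$, and by Lemma~\ref{lem:restrict} it has a $\cC$-BDS $B_\tau$ of size at most $k$. CMSO can express that a labeled set extends to such a BDS, so we can find $B_\tau$ one variable at a time. As $\cC$ is hereditary, $S\cup\bigcup_\tau B_\tau$ is a $\cC$-BDS of $F$.

If $\bd_\cC(F)\le d$, then Theorem~\ref{thm:depth} returns a tree. By Lemma~\ref{lem:restrict}, each leaf formula has $\cC$-backdoor depth at most $d$. This property is CMSO-definable by induction on $d$, because components and the result of assigning a variable are definable. So we can test each choice of branching variable, and extend every leaf by a component $\cC$-backdoor tree of depth at most $d$.

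In both algorithms we reject if any step fails.
\end{proof}

Every class of bounded signed clique-width is contained in a class to which the corollary applies. Indeed, let $M$ be the clause--variable matrix over $\mathrm{GF}(3)$ with entries $0,1,-1$, and consider the formulas for which the matroid represented by $[\,I\mid M\,]$ has branch-width at most $b$. The connectivity function of this matroid and $\rho$ bound each other, since each is bounded exactly when the number of distinct rows across the cut is. Induced subformulas correspond to minors. The class is CMSO-definable, because there are finitely many excluded minors~\cite{GGRW03} and linear dependence can be expressed by counting modulo $3$.

\section{Conclusion}

SAT and \#SAT are fixed-parameter tractable in the size, and even in the depth, of a strong backdoor into bounded signed clique-width. Our algorithms approximate the backdoor, and we have not determined the complexity of exact detection for $\Rank_t$. It also remains open whether the depth can be approximated within a polynomial, as the size can.

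For unsigned clique-width, Theorem~\ref{thm:hard} rules out finding the backdoor set, but not solving the formula. For fixed $t$, is \#SAT FPT in the size of a smallest strong $\URank_t$-backdoor set?

\end{document}
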